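\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{{\rm M}}
\newcommand{\MA}{M_{\rho,g}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
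\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Uniqueness and optimal stability on Hessian manifolds]{Uniqueness and optimal stability for Monge-Amp\`ere equations on compact Hessian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guedj and T\^o solved the equation $\MA[u]=c\mu$ on a compact Hessian manifold for every probability measure $\mu$, and left open the uniqueness of $u$. We prove that the normalized solution is always unique. We show moreover that, in the uniform norm, it is a H\"older function of $\mu$ for the Wasserstein distance $W_1$, with exponent $1/n$ in dimension $n$. This exponent is optimal on every compact Hessian manifold. The main tool is an Alexandrov type estimate for the difference of two convex functions, in which the Monge-Amp\`ere measures are only tested against Lipschitz functions.
\end{abstract}

\maketitle

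\section*{Introduction}

Let $(M,\nabla,g)$ be a compact connected Hessian manifold of dimension $n$. This means that $\nabla$ is a flat torsion-free connection, and that in affine charts the Riemannian metric $g$ is the Hessian of a convex function $\phi$. A function $u:M\to\R$ is \emph{$g$-convex} if the local functions $\phi+u$ are convex. We write $\K(M,g)$ for the set of these functions, and $\K_0(M,g)$ for the subset where $\sup_M u=0$.

We fix a smooth positive $(-1)$-density $\rho$, for instance $\rho=(\det g)^{-1/2}$. The expression
$$
\MA[u]=\rho\,\det(g_{ij}+u_{ij})\,dx
$$
is then independent of the affine chart. Understood in the sense of Alexandrov, it defines a positive measure on $M$ for every $u\in\K(M,g)$.

The equation $\MA[u]=c\mu$ was studied by Cheng-Yau \cite{CY82}, Delano\"e \cite{De89} and Caffarelli-Viaclovsky \cite{CV01}, who obtained existence and uniqueness when $\mu$ has a positive smooth or H\"older density. Guedj and T\^o \cite{GT24} proved that a solution exists for any probability measure $\mu$, and that $c$ is unique. They left open the uniqueness of $u$, which they checked when $\mu$ is a single Dirac mass \cite[Remark 3.3]{GT24}.

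When $M$ is special, i.e.\ carries a parallel volume form, uniqueness follows from the work of Hultgren-\"Onnheim \cite{HO19}; see also \cite{JLTT25} for tori. On other manifolds \cite{HO19} deals with a different operator, which comes from optimal transport. The total mass of $\MA[u]$ depends on $u$ in general. In that case $\MA$ is not the differential of a functional, and the usual convexity arguments are not available.

\smallskip

Our first result settles the uniqueness problem, and gives the optimal modulus of continuity of the solution. We let $W_1(\mu,\nu)$ denote the supremum of $\int_M f\,d(\mu-\nu)$ over all $1$-Lipschitz functions $f$ on $(M,g)$.

\begin{thmA}
For every probability measure $\mu$ on $M$ there is exactly one pair $(u_\mu,c_\mu)\in\K_0(M,g)\times(0,\infty)$ such that $\MA[u_\mu]=c_\mu\,\mu$. There is a constant $C=C(M,g,\rho)$ such that, for all probability measures $\mu,\nu$,
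$$
C^{-1}W_1(\mu,\nu)^2\le \|u_\mu-u_\nu\|_{\infty}+|c_\mu-c_\nu|\le C\,W_1(\mu,\nu)^{1/n}.
$$
For every $(M,g,\rho)$ the exponent $1/n$ is optimal, even if $W_1$ is replaced by the total variation distance.
\end{thmA}

Thus $u\mapsto \MA[u]/\int_M\MA[u]$ is a bi-H\"older homeomorphism from $\K_0(M,g)$ onto the space of all probability measures.

We next consider, for $\lambda\in\R$, the equation
\begin{equation}\tag{$E_{\lambda,\mu}$}
\MA[u]=c\,e^{\lambda u}\mu,\qquad u\in\K_0(M,g),\quad c>0 .
\end{equation}
When $\lambda\ne0$, adding a constant to $u$ turns it into $\MA[u]=e^{\lambda u}\mu$. For $\lambda>0$, existence, uniqueness and continuous dependence on $\mu$ are proved in \cite{GT24}. We make this quantitative, uniformly across $\lambda=0$.

\begin{thmB}
The equation $(E_{\lambda,\mu})$ has a solution for every $\lambda\in\R$ and every probability measure $\mu$. There is $\lambda_0=\lambda_0(M,g,\rho)>0$ such that the solution $u_{\lambda,\mu}$ is unique when $\lambda\ge-\lambda_0$. For all $\lambda,\lambda'\in[-\lambda_0,\Lambda]$ one has
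$$
\|u_{\lambda,\mu}-u_{\lambda',\nu}\|_\infty\le C\left(W_1(\mu,\nu)^{1/n}+|\lambda-\lambda'|\right),
$$
where $C=C(M,g,\rho,\Lambda)$. The exponent $1/n$ is optimal for each $\lambda=\lambda'\geq-\lambda_0$.
\end{thmB}

In particular $u_{\e,\mu}$ converges to $u_\mu$ at the rate $O(\e)$, whereas \cite{GT24} gives convergence along subsequences. Uniqueness can fail for very negative $\lambda$ (Example \ref{exa:circle}).

Both results rest on the following local estimate, where $\M[\phi]$ denotes the Alexandrov Monge-Amp\`ere measure of a convex function $\phi$.

\begin{thmC}
Let $U\subset\R^n$ be a bounded open set, and let $\phi,\psi$ be locally convex functions on $U$ with $\limsup_{x\to\partial U}(\phi-\psi)\le0$. Then
$$
\sup_U\,(\phi-\psi)_+^n\le C_n(\diam U)^{n-1}\,\sup_f\int_U f\,d\big(\M[\psi]-\M[\phi]\big),
$$
where $f$ ranges over the $1$-Lipschitz functions $\R^n\to[0,\infty)$ with compact support in $\{\phi>\psi\}$.
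\end{thmC}

When the two measures are ordered, $\M[\psi]\ge\M[\phi]$, one recovers the endpoint case of the uniform Alexandrov-Jerison maximum principle of L\^e \cite{Le26}. The point of Theorem C is that it takes into account cancellations between the two measures.

\smallskip

Stability estimates have been much studied in variational settings. For optimal transport from a convex body, Delalande-M\'erigot \cite{DM23} bound the $L^2$ distance between potentials by $W_1^{1/2}$, and a Lipschitz bound in terms of $W_2$ was recently obtained in \cite{OAI26,LM26}. By interpolation these give the exponent $1/(n+2)$ for the uniform norm in terms of $W_1$. For Minkowski's problem on the sphere $S^n$, Hug-Schneider \cite{HS02} obtained the exponent $1/(n+1)$, and the exponent $1/n$ appears in a recent preprint of B\"or\"oczky-Machado-Ramos \cite{BMR26}. These works rely on concavity properties of a volume or transport functional. We use none of their results.

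To prove Theorem C we remove the regions where $\phi-\psi$ has a large gradient, one dyadic scale at a time, by adding convex functions of $n-1$ variables. This is reminiscent of Lipschitz truncation \cite{AF84}, and each step involves an integration by parts in the spirit of B\l ocki \cite{Bl93}. Theorem C implies that the difference of two approximate solutions is close to its maximum on a set of definite measure, and likewise for its minimum. This is an analogue of the critical density estimate of Caffarelli-Guti\'errez \cite{CG97}; its proof uses an auxiliary Monge-Amp\`ere equation, as Guo-Phong-Sturm \cite{GPS24} do in K\"ahler geometry. We conclude with Moser's logarithmic estimate \cite{Mo61} and a uniform Poincar\'e inequality. As in \cite{DM23}, the latter comes from the Brascamp-Lieb inequality.

\smallskip

Section \ref{sec:prelim} contains uniform estimates for $g$-convex functions. Theorem C is proved in section \ref{sec:local}, and its global counterpart (Theorem \ref{thm:main}) in section \ref{sec:global}. We deduce Theorems A and B in section \ref{sec:unique}.

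\section{Uniform estimates for quasi-convex functions}\label{sec:prelim}

Unless otherwise stated, $C,C_0,C_1,\dots$ denote positive constants that depend only on $(M,g,\rho)$, and $C_n$ denotes dimensional constants. We set $\|f\|_{\Lip}=\sup|f|+\Lip(f)$ and $m(u)=\int_M\MA[u]$.

\subsection{The Monge-Amp\`ere operator}

We shall use the following results of \cite{GT24}.
\begin{itemize}
\item[(F1)] All $u\in\K(M,g)$ satisfy $\osc u\le C_0$, $\Lip(u)\le C_0$ and $C_0^{-1}\le m(u)\le C_0$.
\item[(F2)] Every $u\in\K(M,g)$ is a uniform limit of smooth strictly $g$-convex functions. If $u_j\to u$ uniformly, then $\MA[u_j]\to\MA[u]$ weakly.
\item[(F3)] If $\lambda>0$ and $e^{-\lambda u}\MA[u]\ge e^{-\lambda v}\MA[v]$, then $u\le v$. (This is the comparison principle of \cite{GT24} for the metric $\lambda g$.)
\item[(F4)] For every probability measure $\mu$ there are $u\in\K_0(M,g)$ and $c>0$ with $\MA[u]=c\mu$.
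\end{itemize}
For the basic properties of $\M$ we refer to \cite{Gut}.

The cofactor matrix of a symmetric matrix $A$ satisfies $(\cof A)(e,e)=\det(A|_{e^\perp})$ for unit vectors $e$. Hence $0\le A\le B$ implies $0\le\cof A\le\cof B$. For smooth locally convex functions $\phi,\psi$ we set
$$
T_{\phi,\psi}=\int_0^1\cof\big((1-t)D^2\psi+tD^2\phi\big)\,dt .
$$
This is a divergence-free field of non-negative symmetric matrices, and the difference $\det D^2\phi-\det D^2\psi$ equals $\tr(T_{\phi,\psi}D^2(\phi-\psi))$. Therefore, for compactly supported Lipschitz functions $f$,
\begin{equation}\label{eq:ibp}
\int f\,d\big(\M[\psi]-\M[\phi]\big)=\int T_{\phi,\psi}\big(Df,D(\phi-\psi)\big)\,dx .
\end{equation}

\subsection{The universal cover}

By a theorem of Shima \cite{Sh81}, the universal cover of $M$ is affinely isomorphic to an open convex set $\Omega\subset\R^n$. Let $\pi:\Omega\to M$ be the projection. We identify functions on $M$ with their lifts. We have $\pi^*g=D^2\phi_0$ for a smooth function $\phi_0$ on $\Omega$. For $u\in\K(M,g)$ the function $\phi_u=\phi_0+u$ is convex, and $\pi^*\MA[u]=\tilde\rho\,\M[\phi_u]$, where $\tilde\rho$ is a fixed smooth positive function.

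Let $d$ be the distance of $\pi^*g$, and let $K_R$ be the closed $d$-ball of radius $R$ about a base point. It is compact, and $\pi(K_R)=M$ if $R\ge\diam M$. For such $R$ and every Borel set $E\subset M$,
\begin{equation}\label{eq:sets}
C_R^{-1}\MA[u](E)\le\M[\phi_u]\big(K_R\cap\pi^{-1}E\big)\le C_R\,\MA[u](E).
\end{equation}
If $f$ is Lipschitz with support in $K_R$, the function $\bar f(x)=\sum_{\pi(y)=x}f(y)/\tilde\rho(y)$ on $M$ satisfies
\begin{equation}\label{eq:push}
\int_\Omega f\,d\M[\phi_u]=\int_M\bar f\,d\MA[u],\qquad \|\bar f\|_{\Lip}\le C_R\|f\|_{\Lip}.
\end{equation}
For smooth $u\in\K(M,g)$, the map $x\mapsto x+D\phi_u(x)$ is injective, and it is uniformly bounded on $K_R$ by (F1). Since $\tr\cof A\le\det(I+A)$ for $A\geq 0$, we obtain for smooth $u,v\in\K(M,g)$
\begin{equation}\label{eq:trace}
\int_{K_R}\tr T_{\phi_u,\phi_v}\,dx\le C_R .
\end{equation}

\begin{lemma}\label{lem:mass}
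For $u,v\in\K(M,g)$ and $f\in\mathcal C^2(M)$,
$$
\Big|\int_M f\,d\big(\MA[u]-\MA[v]\big)\Big|\le C\|f\|_{\mathcal C^2}\osc(u-v).
$$
In particular $|m(u)-m(v)|\le C\osc(u-v)$.
\end{lemma}

\begin{proof}
We can assume that $u,v$ are smooth and that $\sup(u-v)=0$. Using a partition of unity, we can also assume that $f$ is supported in a small chart. One more integration by parts in \eqref{eq:ibp} shows that the integral equals $\int(u-v)\tr(T_{\phi_u,\phi_v}D^2(\tilde\rho f))\,dx$. We conclude by \eqref{eq:trace}.
\end{proof}

The sections of the functions $\phi_u$ are uniformly bounded:

\begin{lemma}\label{lem:sections}
Let $u\in\K(M,g)$, and let $\ell$ be a supporting affine function of $\phi_u$ at $x\in\Omega$. Then $\phi_u(x')-\ell(x')\ge C^{-1}d(x,x')-C$ for all $x'\in\Omega$.
\end{lemma}

\begin{proof}
For $x'\neq x$, let $s(t)>0$ be the $g$-speed of the path $t\mapsto x+t(x'-x)$, $t\in[0,1]$. Since $\nabla g$ is bounded on $M$, we have $|s'|\le As^2$ for a uniform constant $A$. In other words $1/s$ is $A$-Lipschitz.

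If $t>0$ and $t\,s(t)<1/(1+A)$, then $1/s>t$ on $[0,t]$, so that $\int_0^ts<1$. The same holds at the other end. Thus $\min(t,1-t)s(t)\ge1/(1+A)$ outside two intervals of $g$-length at most $1$. With $y=(x+x')/2$, we infer
$$
\phi_0(x)+\phi_0(x')-2\phi_0(y)=\int_0^1\min(t,1-t)\,s(t)^2\,dt\ge\frac{d(x,x')-2}{1+A}.
$$
Replacing $\phi_0$ by $\phi_u$ changes the left hand side by at most $2C_0$. Finally
$\phi_u(x')-\ell(x')\ge\phi_u(x)+\phi_u(x')-2\phi_u(y)$, because $\phi_u-\ell$ is non-negative and vanishes at $x$.
\end{proof}

\subsection{A Poincar\'e inequality}

Recall the Brascamp-Lieb inequality \cite{BL76}. If $Y$ is a convex body, $V$ is smooth near $Y$ with $D^2V>0$, and $\gamma$ is the probability measure proportional to $e^{-V}1_Y\,dy$, then every smooth function $\zeta$ satisfies
${\rm Var}_\gamma(\zeta)\le\int(D^2V)^{-1}(D\zeta,D\zeta)\,d\gamma$.

\begin{lemma}\label{lem:poincare}
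There exist $R_0$ and $C$ with the following property. Let $u$ be smooth and strictly $g$-convex, let $z\in\mathcal C^\infty(M)$, and let $E,E'\subset M$ be Borel sets with $\inf_Ez-\sup_{E'}z\ge s\ge0$. Then
$$
s^2\,\MA[u](E)\,\MA[u](E')\le C\int_{K_{R_0}}(\cof D^2\phi_u)(Dz,Dz)\,dx .
$$
\end{lemma}

\begin{proof}
We normalize $\sup u=0$. Let $\Omega^*$ be the set of $y\in\R^n$ such that $\phi_0(x)-y\cdot x\to+\infty$ as $x$ leaves the compact subsets of $\Omega$. This set is convex, and it is unchanged if we replace $\phi_0$ by $\phi_u$. It contains $D\phi_u(\Omega)$ by Lemma \ref{lem:sections}. The reverse inclusion is obtained by minimizing $\phi_u(x)-y\cdot x$. Hence $\Omega^*$ is open and $D\phi_u:\Omega\to\Omega^*$ is a diffeomorphism.

If $D\phi_u(x)=D\phi_0(x')=y$, then $\phi_0(x)-y\cdot x\le\phi_0(x')-y\cdot x'+C_0$. By Lemma \ref{lem:sections}, $d(x,x')$ is bounded by a uniform constant $R'$. Set $R=\diam M$, and let $Y\subset\Omega^*$ be the convex hull of $D\phi_0(K_{R+R'})$. This is a convex body, and for some $R_0$ independent of $u$,
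$$
D\phi_u(K_R)\subset Y\subset D\phi_u(K_{R_0}).
$$

The Legendre transform $V=\phi_u^*$ satisfies $|V-\phi_0^*|\le C_0$, so it is uniformly bounded on $Y$. The Brascamp-Lieb inequality for $\zeta=z\circ(D\phi_u)^{-1}$ therefore yields
$$
\int_Y\int_Y|\zeta(y)-\zeta(y')|^2\,dy\,dy'\le C\int_Y(D^2V)^{-1}(D\zeta,D\zeta)\,dy .
$$
We change variables by $y=D\phi_u(x)$. The integrand on the right, multiplied by $dy$, becomes $(\cof D^2\phi_u)(Dz,Dz)\,dx$. The left hand side is at least $s^2\,\M[\phi_u](K_R\cap\pi^{-1}E)\,\M[\phi_u](K_R\cap\pi^{-1}E')$, and \eqref{eq:sets} concludes the proof.
\end{proof}

\section{An Alexandrov estimate with Lipschitz test functions}\label{sec:local}

This section is devoted to Theorem C. We work in the following setting, to which the general case will be reduced in section \ref{ssec:proofC}:
\begin{itemize}
\item $U$ is an open subset of the unit ball of $\R^n$;
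\item $\phi,\psi$ are smooth and locally convex on $U$, and $w=\phi-\psi$;
\item $Q=\{w\ge0\}$ is a non-empty compact subset of $U$.
\end{itemize}
Functions supported in $Q$ are extended by zero to $\R^n$. We set
$$
\mathcal L(f)=\int f\,d\big(\M[\psi]-\M[\phi]\big).
$$
We write $\hat x_i\in\R^{n-1}$ for the point $x$ with its $i$-th coordinate deleted. Subscripts on $w,\phi,\psi$ denote partial derivatives.

\subsection{Reduction to lines}

We assume $n\ge2$ here and in section \ref{ssec:step}.

\begin{lemma}\label{lem:lines}
Let $p$ be convex on $\R^n$ and $q$ be convex on $\R^{n-1}$, with $p(x)+q(\hat x_i)\le0$ on $U$. Then $\xi(x)=(w(x)+p(x)+q(\hat x_i))_+$ satisfies
$$
\mathcal L(\xi)\ge\frac1n\int_{\R^{n-1}}I\,d\M[q],\qquad\text{where}\quad I(\hat x_i)=\int_\R\xi\,\psi_{ii}\,dx_i .
$$
\end{lemma}

\begin{proof}
Note that $\xi$ is supported in $Q$. If we regularize $p,q$ by convolution and subtract small constants, then $\xi$ and $I$ converge uniformly, with supports in fixed compact sets, while $\M[q]$ converges weakly. We can thus assume that $p,q$ are smooth.

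Set $\chi=\phi+p+q(\hat x_i)$ and $J=(\det D^2q)(\hat x_i)$. Seen as a function on $\R^n$, $q$ has a Hessian whose cofactor matrix is $J\,e_i\otimes e_i$. By monotonicity of cofactors, $T_{\chi,\psi}\ge\frac1nJ\,e_i\otimes e_i$. Since $J$ does not depend on $x_i$, \eqref{eq:ibp} gives
$$
\int\xi\,d\big(\M[\psi]-\M[\chi]\big)\ge\frac1n\int(\partial_i\xi)^2J\,dx=\frac1n\int\xi\,(\psi_{ii}-\chi_{ii})\,J\,dx .
$$
On the other hand $\det(A+B)\ge\det A+\tr(A\cof B)$ for $A,B\ge0$, since $n\geq2$ and mixed discriminants are non-negative. Taking $A=D^2(\phi+p)$ and $B=D^2q$, we get
$$
\int\xi\,d\big(\M[\chi]-\M[\phi]\big)\ge\int\xi\,\chi_{ii}\,J\,dx\ge\frac1n\int\xi\,\chi_{ii}\,J\,dx .
$$
The lemma follows by adding the two inequalities.
\end{proof}

\subsection{Removing large derivatives}\label{ssec:step}

Fix $\sigma>0$, and let $B_\sigma\subset\R^{n-1}$ be the closed ball of radius $\sigma$ about $0$. For a convex Lipschitz function $h$ on $B_\sigma$ we set
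$$
h^*(z)=\max_{a\in B_\sigma}\,\big(a\cdot z-h(a)\big),\qquad z\in\R^{n-1}.
$$
This function is convex and $\sigma$-Lipschitz. Its Monge-Amp\`ere measure is the image under $Dh$ of the Lebesgue measure on $B_\sigma$. In what follows $h^*$ is evaluated at $\hat x_i$.

\begin{lemma}\label{lem:step}
Let $\kappa\ge2n\sigma$, and let $p$ be a convex $n\sigma$-Lipschitz function on $\R^n$ such that $p+h^*\le0$ on $U$. Set $Z=\{x\in Q:|w_i(x)|\ge\kappa\}$ and
$$
\tilde h(a)=\max\Big\{h(a),\ \sup_{x\in Z}\big(w(x)+p(x)+a\cdot\hat x_i\big)\Big\}.
$$
Then $\tilde h^*\le h^*$, and $w+p+\tilde h^*\le0$ on $Z$. Moreover the function $\xi=\big(w+p+\frac12(h^*+\tilde h^*)\big)_+$ satisfies
$$
\mathcal L(\xi)\ge\frac{\kappa}{2^{n+1}n}\int_{B_\sigma}(\tilde h-h)\,da .
$$
\end{lemma}

\begin{proof}
The function $\tilde h$ is convex and Lipschitz, and the first two assertions follow from its definition. We apply Lemma \ref{lem:lines} to $q=\frac12(h^*+\tilde h^*)$. As $\M[q]\ge2^{1-n}\M[\tilde h^*]$ and $I\ge0$, we obtain
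$$
\mathcal L(\xi)\ge\frac{2^{1-n}}n\int_{B_\sigma}I\big(D\tilde h(a)\big)\,da .
$$
It thus suffices to show that $I(D\tilde h(a))\ge\frac\kappa4(\tilde h(a)-h(a))$ at every interior point $a$ where $\tilde h$ is differentiable and $\tilde h(a)>h(a)$.

For such an $a$, pick $x$ in the compact set $Z$ with $\tilde h(a)=w(x)+p(x)+a\cdot\hat x_i$. Then $D\tilde h(a)=\hat x_i$, hence
$$
\tilde h^*(\hat x_i)=a\cdot\hat x_i-\tilde h(a)=-w(x)-p(x).
$$
Since $h^*(\hat x_i)\ge a\cdot\hat x_i-h(a)$, it follows that $\xi(x)\ge\frac12(\tilde h(a)-h(a))$.

Suppose that $w_i(x)\ge\kappa$, the other case being symmetric. We move from $x$ in the direction $e_i$. As long as $w_i>\kappa/2$ the function $w$ increases, so we stay in the compact set $Q$. There is therefore a first point $x'$ where $w_i=\kappa/2$. As $p$ is $\kappa/2$-Lipschitz and $q$ is constant along our line, $\xi$ is non-decreasing on $[x,x']$. Using $\psi_{ii}\ge0$ and $\psi_{ii}\ge-w_{ii}$, we conclude that
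$$
I(\hat x_i)\ge\xi(x)\int_{[x,x']}\psi_{ii}\,dx_i\ge\xi(x)\big(w_i(x)-w_i(x')\big)\ge\frac\kappa2\,\xi(x). \qedhere
$$
\end{proof}

\subsection{Proof of Theorem C}\label{ssec:proofC}

\noindent{\it Step 1.} In the smooth setting above, assume that $\mathcal L(f)\le\delta$ for every $1$-Lipschitz function $f\ge0$ supported in $Q$. We claim that
\begin{equation}\label{eq:smoothC}
\sup_Uw\le C_n\,\delta^{1/n}.
\end{equation}

Suppose first that $n=1$, and that $w$ has a positive maximum at $x_0$. Let $(\alpha,\beta)$ be the component of $\{w>0\}$ containing $x_0$. Let $f$ be the tent function on $[\alpha,\beta]$ with peak at $x_0$ and Lipschitz constant $1$. Then $\mathcal L(f)=\int f'w'\ge w(x_0)$, as required.

Suppose now that $n\ge2$, and fix $\sigma>0$. Write $|Dw|_\infty=\max_i|w_i|$ and $\kappa_k=2^{k+1}n\sigma$. Choose $N\geq 0$ such that $|Dw|_\infty<2\kappa_N$ on $Q$. We shall successively modify $n$ convex functions $h_1,\dots,h_n$ on $B_\sigma$, and with them the function
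$$
P(x)=\sum_{j=1}^nh_j^*(\hat x_j).
$$
We start with $h_j\equiv\sigma$. Then $h_j^*(z)=\sigma(|z|-1)$, so that $P\le0$ on $U$.

We perform rounds indexed by $k=N,N-1,\dots,0$, in this order. In round $k$, for $i=1,\dots,n$ in turn, we apply Lemma \ref{lem:step} with
$$
\kappa=\kappa_k,\qquad h=h_i,\qquad p=\sum_{j\ne i}h_j^*(\hat x_j).
$$
We call $\xi_{k,i}$ the resulting function $\xi$, and we replace $h_i$ by $\tilde h$.

The function $P$ decreases at each step. After round $k$ we thus have
\begin{equation}\label{eq:round}
w+P\le0\quad\text{on}\quad\{|Dw|_\infty\ge\kappa_k\}.
\end{equation}
By \eqref{eq:round} for the previous round, or by the choice of $N$ if $k=N$, the function $\xi_{k,i}$ vanishes where $|Dw|_\infty\ge2\kappa_k$. Therefore, almost everywhere,
$$
|D\xi_{k,i}|\le\big(\sqrt n\,|Dw|_\infty+n\sigma\big)\,1_{Q\cap\{|Dw|_\infty<2\kappa_k\}} .
$$
Consider the non-negative function
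$$
f=\sum_{k=0}^N\sum_{i=1}^n\frac{\xi_{k,i}}{\kappa_k},
$$
which is supported in $Q$. We have $\sum_kn\sigma/\kappa_k\le1$, and $\sum_{k:\,2\kappa_k>t}t/\kappa_k\le4$ for every $t\ge0$. Hence $\Lip(f)\le n(4\sqrt n+1)$, and $\mathcal L(f)\le C_n\delta$.

When we sum the lower bounds of Lemma \ref{lem:step}, the factors $\kappa_k$ cancel and the integrals telescope. The final functions $h_i$ thus satisfy
$$
\sum_{i=1}^n\int_{B_\sigma}(h_i-\sigma)\,da\le C_n\delta .
$$
Since $-h_i^*\le h_i(0)$, and $h_i(0)$ is at most the mean value of $h_i$ by convexity, the final function $P$ satisfies
$$
-P\le n\sigma+C_n\,\delta\,\sigma^{1-n}.
$$
By \eqref{eq:round} with $k=0$, the function $(w+P)_+$ is $C_n\sigma$-Lipschitz. It is supported in the unit ball, so $w+P\le C_n\sigma$. Altogether $w\le C_n(\sigma+\delta\sigma^{1-n})$ for all $\sigma>0$, and \eqref{eq:smoothC} follows by optimizing in $\sigma$.

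\medskip
\noindent{\it Step 2.} We now treat the general case. The statement is invariant under translations and dilations, so we can assume that $\diam U=1$ and $0\in U$. Let $\delta$ be the supremum over $f$ in Theorem C, and let $0<2\eta<\sup(\phi-\psi)$. The set $Q'=\{\phi-\psi\ge\eta\}$ is compact. Fix an open set $U'$ with $Q'\subset U'\Subset U$, and let $\phi^{(j)},\psi^{(j)}$ be regularizations by convolution on $U'$.

For $j$ large, the set $\{\phi^{(j)}-2\eta\ge\psi^{(j)}\}$ is contained in $Q'$. The non-negative $1$-Lipschitz functions supported in $Q'$ form a compact set for the uniform norm, and Monge-Amp\`ere measures converge weakly. Step 1 therefore applies on $U'$ to the pair $(\phi^{(j)}-2\eta,\psi^{(j)})$, with $\delta+o(1)$ in place of $\delta$. We conclude by letting $j\to\infty$ and then $\eta\to0$. \qed

\section{The global stability estimate}\label{sec:global}

\subsection{Measure of the near-maximum set}

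\begin{definition}
Let $\alpha,\beta$ be finite positive measures on $M$, and let $\delta\ge0$. We write $\alpha\le_\delta\beta$ if $\int f\,d\alpha\le\int f\,d\beta+\delta\|f\|_{\Lip}$ for every Lipschitz function $f\ge0$.
\end{definition}

\begin{lemma}\label{lem:density}
There is $C_1\ge1$ with the following property. Let $u,v$ be smooth strictly $g$-convex functions with $\MA[v]\le_\delta(1+\tau)^n\MA[u]$, where $\tau,\delta\ge0$. Let $0<h\le1$ and $E=\{u-v\ge\max(u-v)-h\}$. Then
$$
h\le C_1\delta^{1/n}+C_1(\tau+h)\,\MA[u](E)^{1/n}.
$$
\end{lemma}

\begin{proof}
We normalize $w=u-v$ by $\max w=0$, and pick $x_0\in K_{\diam M}$ with $w(x_0)=0$. Let $\ell$ be the affine function tangent to $\phi_u$ at $x_0$. The convex function $\phi'=(1-h)\phi_u+h(\ell+1)$ satisfies
$$
\phi'-\phi_v=w+h-h(\phi_u-\ell).
$$
This equals $h$ at $x_0$. On the open set $U=\{\phi'>\phi_v\}$ we have $w>-h$ and $\phi_u-\ell<1$. By Lemma \ref{lem:sections}, $\overline U\subset K_R\cap\pi^{-1}E$ for a uniform $R$. In particular $\phi'=\phi_v$ on $\partial U$, and by \eqref{eq:sets}
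$$
0<\M[\phi_u](\overline U)\le C\,\MA[u](E).
$$

Fix a Euclidean open ball $B\supset K_R$. Choose a smooth function $F>0$ on $\overline B$ such that $F\ge\det D^2\phi_u$ on $\overline U$ and $\int_BF\le2\,\M[\phi_u](\overline U)$. By \cite{CNS84} there is a smooth convex function $r$ on $\overline B$ with $\det D^2r=F$ and $r|_{\partial B}=0$. The Alexandrov maximum principle \cite[Theorem 1.4.2]{Gut} gives
$$
-C\,\MA[u](E)^{1/n}\le r\le0 .
$$
Set $\phi=\phi'+(\tau+h)r$. Then $\phi\le\phi_v$ on $\partial U$. By Minkowski's determinant inequality, $\M[\phi]\ge(1+\tau)^n\M[\phi_u]$ on $U$. If $f\ge0$ is $1$-Lipschitz with compact support in $U$, our assumption and \eqref{eq:push} yield
$$
\int f\,d\big(\M[\phi_v]-\M[\phi]\big)\le\int f\,d\big(\M[\phi_v]-(1+\tau)^n\M[\phi_u]\big)\le C\delta .
$$
Theorem C now shows that $h+(\tau+h)r(x_0)=(\phi-\phi_v)(x_0)\le C\delta^{1/n}$.
\end{proof}

\subsection{The oscillation bound}

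\begin{theorem}\label{thm:main}
There is $C_*=C_*(M,g,\rho)$ with the following property. Assume that $u,v\in\K(M,g)$ satisfy $\MA[u]=e^a\mu$ and $\MA[v]=e^b\nu$, where $\mu,\nu$ are probability measures and $a,b$ are continuous functions. Then
$$
\osc(u-v)\le C_*\big(W_1(\mu,\nu)^{1/n}+\osc a+\osc b\big).
$$
\end{theorem}

\begin{proof}
Set $w=u-v$, $\e=\osc w\le2C_0$ and $\tau=2(\osc a+\osc b)$. We can assume that $\e>0$, that $\tau\le1$ and, by symmetry, that $m(v)\le m(u)$.

\medskip
\noindent{\it Step 1.} We first reduce to smooth functions. Observe that $|a-\log m(u)|\le\osc a$ and $|b-\log m(v)|\le\osc b$. For Lipschitz $f\ge0$ we thus have
$$
\int f\,d\MA[v]\le e^{\tau/2}\,\frac{m(v)}{m(u)}\int f\,d\MA[u]+C\,W_1(\mu,\nu)\Lip(f),
$$
and the same holds with $u$ and $v$ exchanged. By Lemma \ref{lem:mass} and (F1), $m(u)\le(1+C\e)m(v)$. Hence, with $\delta=C\,W_1(\mu,\nu)$,
\begin{equation}\label{eq:two}
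\MA[v]\le_\delta(1+\tau)^n\MA[u],\qquad\MA[u]\le_\delta(1+\tau+C\e)^n\MA[v].
\end{equation}
We are going to deduce from \eqref{eq:two} alone that
\begin{equation}\label{eq:goal}
\e\le C(\tau+\delta^{1/n}).
\end{equation}
Weak convergence of measures is uniform on $\{\|f\|_{\Lip}\le1\}$. The approximants given by (F2) therefore satisfy \eqref{eq:two}, with $\delta+o(1)$ in place of $\delta$ and $2C$ in place of $C$. So we can assume that $u,v$ are smooth and strictly $g$-convex, that $\delta>0$, and that $\max w=0$.

If $n=1$, then $M$ is a circle and $\MA[u]-\MA[v]=Lw\,dV_g$. Here $L$ is a fixed linear elliptic operator of order two, with smooth coefficients and no term of order zero. Its kernel consists of the constants, and the kernel of $L^*$ is spanned by a smooth positive function. Let $x_0$ and $x_1$ be a maximum and a minimum point of $w$. The ordinary differential equation $L^*f=\delta_{x_1}-\delta_{x_0}$ then has a solution with $\|f\|_{\Lip}\le C$. Adding an element of $\ker L^*$, we can take $f\ge0$. Thus $\e=\int f\,d(\MA[v]-\MA[u])\le C(\tau+\delta)$, which is \eqref{eq:goal}. We assume $n\ge2$ from now on.

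\medskip
\noindent{\it Step 2.} We show that $w$ is close to each of its extreme values on a set of definite measure. Set
$$
h=\tau+2C_1\delta^{1/n},\qquad h'=\frac{\e}{2C_0+4}.
$$
If $h\ge h'$ then \eqref{eq:goal} holds, so we assume $h<h'$. Note that $h'\le\min(1,\e/4)$. Consider
$$
E=\{w\ge-h\},\qquad E'=\{w\le-\e+h'\}.
$$
We apply Lemma \ref{lem:density} to $(u,v,h)$ and to $(v,u,h')$, using the two parts of \eqref{eq:two}. Since $C_1\delta^{1/n}\le h/2\le h'/2$, $\tau\le h$ and $\tau+C\e\le Ch'$, we obtain
\begin{equation}\label{eq:big}
\MA[u](E)\ge C^{-1},\qquad\MA[v](E')\ge C^{-1}.
\end{equation}

\medskip
\noindent{\it Step 3.} We bound the energy of $z=-\log(h-w)$. Fix $\eta\in\mathcal C_c^\infty(\Omega)$ equal to $1$ on $K_{R_0}$, where $R_0$ comes from Lemma \ref{lem:poincare}. By (F1) the function $f=\eta^2/(h-w)$ satisfies $0\le f\le C/h$ and $\|f\|_{\Lip}\le C/h^2$. The first part of \eqref{eq:two}, together with \eqref{eq:push}, gives
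$$
\int f\,d\big(\M[\phi_v]-\M[\phi_u]\big)\le\frac{C\tau}h+\frac{C\delta}{h^2}\le C,
$$
because $\delta\le h^n\le h^2$. Write $T=T_{\phi_u,\phi_v}$. By \eqref{eq:ibp} the left hand side equals
$$
\int\big(\eta^2T(Dz,Dz)+2\eta\,T(D\eta,Dz)\big)dx\ge\int\Big(\frac{\eta^2}2T(Dz,Dz)-2\,T(D\eta,D\eta)\Big)dx .
$$
In view of \eqref{eq:trace}, we infer
\begin{equation}\label{eq:energy}
\int_{K_{R_0}}T(Dz,Dz)\,dx\le C .
\end{equation}

\medskip
\noindent{\it Step 4.} Set $\bar u=(u+v)/2$. For $\frac14\le t\le\frac34$ we have $(1-t)D^2\phi_v+tD^2\phi_u\ge\frac12D^2\phi_{\bar u}$, hence $T\ge2^{-n}\cof D^2\phi_{\bar u}$. Moreover $\MA[\bar u]\ge2^{-n}(\MA[u]+\MA[v])$. Finally $z\ge-\log(2h)$ on $E$, while $z\le-\log(\e/2)$ on $E'$.

We apply Lemma \ref{lem:poincare} to $\bar u$, with $s=\log(\e/4h)\ge0$. It follows from \eqref{eq:big} and \eqref{eq:energy} that $s\le C$. Thus $\e\le Ch$, which proves \eqref{eq:goal}.
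\end{proof}

\section{Uniqueness and stability of solutions}\label{sec:unique}

Two elements of $\K_0(M,g)$ always agree at some point, so their uniform distance is at most the oscillation of their difference. We use this without further mention. The optimality statements of Theorems A and B are proved in section \ref{ssec:sharp}.

\subsection{Proof of Theorem A}

Existence is (F4). Assume that $u,v\in\K_0(M,g)$ satisfy $\MA[u]=c\mu$ and $\MA[v]=c'\nu$. Theorem \ref{thm:main}, with $a$ and $b$ constant, yields
$$
\|u-v\|_\infty\le C_*W_1(\mu,\nu)^{1/n}.
$$
As $c=m(u)$ and $c'=m(v)$, Lemma \ref{lem:mass} gives $|c-c'|\le C\|u-v\|_\infty$. This proves the upper bound, and uniqueness follows by taking $\nu=\mu$.

For the lower bound, let $f$ be $1$-Lipschitz and vanish at some point. For $0<t\le1$, convolution in charts provides $f_t$ with $\|f-f_t\|_\infty\le Ct$ and $\|f_t\|_{\mathcal C^2}\le C/t$. By Lemma \ref{lem:mass} and (F1),
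$$
\int f\,d(\mu-\nu)\le Ct+Ct^{-1}\|u-v\|_\infty .
$$
Optimizing in $t$, we get $W_1(\mu,\nu)\le C\|u-v\|_\infty^{1/2}$. \qed

\begin{remark}
Uniqueness also holds when $\rho$ is merely continuous and positive. Indeed, the ratio between $\rho$ and a smooth positive $(-1)$-density can be absorbed into $\mu$.
\end{remark}

\subsection{Proof of Theorem B}

{\it Existence.} By Theorem A, the map
$$
\nu\longmapsto\frac{e^{\lambda u_\nu}\mu}{\int_Me^{\lambda u_\nu}d\mu}
$$
is a continuous self-map of the compact convex set of probability measures on $M$. It has a fixed point $\nu$ by the Schauder-Tychonoff theorem, and $u_\nu$ solves $(E_{\lambda,\mu})$.

\medskip
\noindent{\it Uniqueness and stability.} Set $\lambda_0=1/(2C_*)$. Constants may now depend on $\Lambda$. Let $\lambda,\lambda'\in[-\lambda_0,\Lambda]$, let $u$ and $v$ be any solutions of $(E_{\lambda,\mu})$ and $(E_{\lambda',\nu})$, and set $\kappa=W_1(\mu,\nu)^{1/n}+|\lambda-\lambda'|$.

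Let $\mu',\nu'$ be the probability measures proportional to $e^{\lambda u}\mu$ and $e^{\lambda u}\nu$. By (F1), $e^{\lambda u}$ is uniformly Lipschitz and bounded away from $0$ and $\infty$, so $W_1(\mu',\nu')\le CW_1(\mu,\nu)$. We have $u=u_{\mu'}$, and we set $u'=u_{\nu'}$. Theorem A gives $\|u-u'\|_\infty\le C\kappa$. For some constant $t\in\R$ we have
\begin{equation}\label{eq:ratio}
\MA[u']=e^{\lambda'(u'-v)+\beta+t}\,\MA[v],\qquad\text{where }\beta=\lambda u-\lambda'u' .
\end{equation}
Note that $\|\beta\|_\infty\le C\kappa$.

If $|\lambda'|\le\lambda_0$, we apply Theorem \ref{thm:main} to $u'$ and $v$, with both probability measures equal to $\MA[v]/m(v)$. This yields
$$
\osc(u'-v)\le\tfrac12\osc(u'-v)+C\kappa .
$$
If $\lambda'\ge\lambda_0$, then \eqref{eq:ratio} and two applications of (F3) give $|\lambda'(u'-v)+t|\le\|\beta\|_\infty$. In both cases $\osc(u'-v)\le C\kappa$, hence $\|u-v\|_\infty\le C\kappa$. The case $\kappa=0$ is the uniqueness statement. \qed

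\begin{example}\label{exa:circle}
Some lower bound on $\lambda$ is needed for uniqueness, as is already noted in \cite{HO19}. Take $M=\R/\mathbb Z$, $g=dx^2$, $\rho=1$ and $\mu=\frac12(\delta_0+\delta_{1/2})$. If $1+u''=p\delta_0+(1-p)\delta_{1/2}$ with $0<p<1$, then $u(\frac12)-u(0)=(2p-1)/8$. So $(E_{\lambda,\mu})$ reads
$$
\log\frac p{1-p}=-\frac{\lambda(2p-1)}8,
$$
which has three solutions when $\lambda<-16$.
\end{example}

\subsection{Optimality of the exponent}\label{ssec:sharp}

Since $W_1(\mu,\nu)\le C\|\mu-\nu\|_{TV}$, the next result completes the proofs of Theorems A and B.

\begin{proposition}
For every $(M,g,\rho)$ and every $\lambda\ge-\lambda_0$, there are a constant $C$ and probability measures $\mu_t$, defined for small $t\ge0$, such that
$$
\|\mu_t-\mu_0\|_{TV}\le Ct^n\qquad\text{and}\qquad\|u_{\lambda,\mu_t}-u_{\lambda,\mu_0}\|_\infty\ge t/C .
$$
\end{proposition}

\begin{proof}
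Choose an affine chart containing the closed unit ball, a local potential $\phi$ of $g$, and $\alpha>0$, such that $\phi(0)=0$ and $\phi\ge4\alpha|x|^2$. Pick $0<r\le1/4$ such that $\phi<\alpha/2$ on $B(0,2r)$. For $0\le t\le\alpha$, set
$$
\psi_t=\max\big\{\phi,\ \alpha+\alpha(|x|-r),\ \alpha+t(|x|-r)\big\}.
$$
This function is convex and equals $\phi$ near the unit sphere. Hence $v_t=\psi_t-\phi$ extends by zero to a $g$-convex function on $M$.

We have $\psi_t=\psi_0$ for $|x|\ge r$, and $\psi_t=\alpha+t(|x|-r)$ for $|x|\le r$. Moreover $\psi_t$ is radial on $B(0,2r)$. Therefore $\osc(v_t-v_0)=tr$ and
$$
\M[\psi_t]-\M[\psi_0]=\omega_nt^n(\delta_0-\sigma_r),
$$
where $\omega_n$ is the volume of the unit ball and $\sigma_r$ is the uniform probability measure on $\{|x|=r\}$.

Let $\mu_t$ be the probability measure proportional to $e^{-\lambda v_t}\MA[v_t]$. Since $v_t=v_0$ on the support of $\MA[v_0]$, we get $\|\mu_t-\mu_0\|_{TV}\le Ct^n$. By uniqueness $u_{\lambda,\mu_t}=v_t-\sup_Mv_t$, so $\|u_{\lambda,\mu_t}-u_{\lambda,\mu_0}\|_\infty\ge tr/2$.
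\end{proof}

\end{document}
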